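\documentclass[3p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newproof{proof}{Proof}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill~$\Box$\doendproof}

\newcommand{\tower}[1]{\omega{\uparrow\uparrow}#1}
\newcommand{\Graph}{\mathrm{Graph}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Pfin}{\mathcal{P}_{\mathrm{fin}}}

\begin{document}
\title{Set interpretations in the Caucal hierarchy define exactly the ordinals below $\varepsilon_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set interpretation represents the elements of a structure by tuples of sets of vertices of a graph, and its relations by monadic second-order formulas.
When elements are represented by single vertices, the $n$th level of the Caucal hierarchy is known to yield the ordinals below a tower of $n+1$ omegas.
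Beklemishev and Pakhomov recorded the corresponding question for sets as open.
We show that for $n\geq 1$, set interpretations in the $n$th level yield exactly the ordinals below a tower of $n+2$ omegas, so the hierarchy does not reach $\varepsilon_0$.
The sets may be finite or infinite, and an element may have many representations.
The result follows from a theorem valid in every labelled deterministic tree: an ordinal is set-interpretable if and only if it is below $2^{\gamma\cdot\omega}$, where $\gamma$ is the order type of some definable well-ordering of nodes.
We also show that it is decidable whether a set interpretation in a graph of the hierarchy defines a well-ordering.
\end{abstract}

\maketitle

\section{Introduction}

Many infinite structures can be described by a few formulas evaluated in a fixed, simple structure.
Prefix-recognizable graphs, automatic and tree-automatic structures, and their variants over infinite words and trees all arise in this way~\cite{KN,BG,CLsets}.
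The formulas are those of monadic second-order logic (MSO), and the elements are represented either by vertices or by tuples of sets of vertices.
In the second case one speaks of a \emph{set interpretation}.

For example, the nodes $1^i0^j$ of the infinite binary tree form a definable set, whose lexicographic ordering has order type $\omega^2$.
Compare two finite sets of such nodes by declaring the larger one to be the one containing the greatest element of their symmetric difference.
This is a set interpretation of
\[2^{\omega^2}=(2^\omega)^\omega=\omega^\omega,\]
an ordinal which cannot be defined on the nodes themselves.
So passing from nodes to sets can add an exponential. We ask whether it can ever add more.

For the unlabelled binary tree, Delhomm\'e~\cite{Del} proved that finite sets give the ordinals below $\omega^{\omega^\omega}$.
Finkel and Todor\v{c}evi\'c~\cite{FT} obtained the same bound for infinite sets, provided that each element has a single representation.
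Larger ordinals occur in the Caucal hierarchy~\cite{Cau,CW}, whose graphs are built from finite ones by unfoldings and MSO interpretations, and have decidable MSO theories.
Braud and Carayol~\cite{BC} showed that the ordinals definable on the \emph{vertices} of the graphs of level $n$ are those below a tower of $n+1$ omegas.
Colcombet and L\"oding~\cite{CLsets} applied finite set interpretations to these graphs, and obtained a strict hierarchy starting with the tree-automatic structures.
In their study of natural ordinal notation systems, Beklemishev and Pakhomov~\cite{BP} consider first-order interpretations in the powerset and finite powerset structures of the binary tree.
They note that the analogous question for the Caucal hierarchy, namely which ordinals can be presented in this way, is open.

The upper bounds closest to ours concern scattered domains.
Rabinovich and Rubin~\cite{RR} showed that orderings of large rank cannot be set-interpreted in a tree which has countably many branches and small rank.
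Related bounds for words indexed by ordinals and by scattered orderings are given in~\cite{SS,KS}.
These results do not cover the Caucal hierarchy, whose trees may have continuum many branches.
Nor can there be a bound for binary trees which ignores the labelling, since every countable ordinal is the lexicographic order type of some set of nodes.

We prove that in every labelled deterministic tree, sets add exactly one exponential.
An ordinal $\alpha$ is set-interpretable if and only if $\alpha<2^{\gamma\cdot\omega}$ for the order type $\gamma$ of some definable well-ordering of nodes.
No assumption is made on the labelling, on the finiteness of the sets, or on the number of representations of an element.
It follows that level $n\geq 1$ of the Caucal hierarchy yields precisely the ordinals below a tower of $n+2$ omegas, which answers the question of~\cite{BP}.
On the way we show that well-foundedness of a set-interpreted linear ordering can be expressed in MSO, so it is decidable in the graphs of the hierarchy.

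The main step is to extract a well-ordering of nodes from the interpretation itself.
We attach to a node the least limit ordinal that can be approached by changing the sets below that node only.
Incomparable nodes receive different ordinals, and the resulting well-ordering supports an induction over the tree.
Several other ingredients are adapted from earlier work.
The decomposition into finite unions of products and the counting of types go back to Delhomm\'e~\cite{Del}, and are used for scattered domains in~\cite{RR,SS,KS}.
Degrees of finite unions and products are tracked along a distinguished infinite path, as Gelle and Iv\'an~\cite{GI} do for ordinal grammars.
Shuffling two representations along a Ramsey factorization is a technique of Kaiser, Rubin and B\'ar\'any~\cite{KRB}, and the combs of Section~\ref{sec-tails} are those used for finite words and trees in~\cite{KRS,BGLZ}.
That a definable well-ordering of nodes restricts the branching of a tree is known from~\cite{LS,CLchoice}; we prove the quantitative form that we need.

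\section{Notation}

We write $[k]$ for $\{1,\ldots,k\}$.

\subsection*{Ordinals}

The order type of a set $A$ of ordinals is $o(A)$.
The \emph{degree} $\deg(\alpha)$ is the leading exponent in the Cantor normal form of $\alpha$, with $\deg(0)=0$.
The natural (Hessenberg) sum and product are denoted by $\oplus$ and $\otimes$.
For nonzero ordinals they satisfy
\[\deg(\alpha\oplus\beta)=\max\{\deg(\alpha),\deg(\beta)\},\qquad \deg(\alpha\otimes\beta)=\deg(\alpha)\oplus\deg(\beta).\]
We use the following classical bounds.

\begin{theorem}[\cite{Car,JP}]\label{thm-natural}
\begin{enumerate}
\item If $A$ and $B$ are sets of ordinals, then $o(A\cup B)\leq o(A)\oplus o(B)$. In particular, the degree of a finite union is the maximum of the degrees of its members.
\item If an ordinal-valued function on $\alpha_1\times\cdots\times\alpha_k$ is nondecreasing in each argument, then its range has order type at most $\alpha_1\otimes\cdots\otimes\alpha_k$.
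\end{enumerate}
\end{theorem}

The second item is usually stated for linear extensions of the product ordering.
To get the form above, order the tuples by their values and break ties lexicographically.

Call an ordinal \emph{closed} if it has the form $\omega^{\omega^\xi}$.
Natural sums and products of finitely many ordinals below a closed ordinal $\theta$ are below $\theta$, and $\theta^\omega$ is again closed.
For $\beta\geq 1$ the ordinal $2^{\omega^\beta}$ is closed: it equals $\omega^{\omega^\xi}$, where $1+\xi=\beta$.
Recall also that $2^\gamma$ is the order type of the finite subsets of $\gamma$, compared at the greatest element of their symmetric difference.

Finally, $\tower{0}=1$ and $\tower{(n+1)}=\omega^{\tower{n}}$. The supremum of these ordinals is $\varepsilon_0$.

\subsection*{Trees and interpretations}

A \emph{tree} $t$ has as its domain a nonempty prefix-closed set $T\subseteq\Delta^*$, where $\Delta$ is a finite alphabet.
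It carries the successor relations $\{(u,ua):ua\in T\}$ for $a\in\Delta$, and finitely many arbitrary unary predicates.
Thus all our trees are deterministic and finitely branching.
The prefix ordering is $\sqsubseteq$, and its strict version is $\sqsubset$.
\emph{Definable} means definable in MSO without parameters.
The prefix ordering and each single node are definable, and by K\H{o}nig's lemma so is finiteness of a set of nodes.

Let $d\geq 1$ and $\Gamma=\{0,1\}^d$.
A $d$-tuple of subsets of $T$ is identified with a \emph{valuation} $X\colon T\to\Gamma$.
If $R\subseteq T$ and $a\in\Gamma^R$, then $X[a]$ is the valuation which equals $a$ on $R$ and $X$ elsewhere.

A \emph{set interpretation} of a linear ordering in $t$ is an MSO formula $\varphi(X,Y)$ defining a total preorder $\preceq$ on some set $D$ of valuations.
Here $\varphi(X,Y)$ is to be false unless $X,Y\in D$, so $X\in D$ is expressed by $\varphi(X,X)$.
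We write $\prec$ for the strict part of $\preceq$ and $\sim$ for the associated equivalence.
The interpreted ordering is $D/{\sim}$.
A set $E\subseteq D$ is \emph{well-founded} if it contains no infinite $\prec$-descending sequence, and then $o(E)$ is the order type of $E/{\sim}$.
If $D$ is well-founded, then the ordinal $o(D)$ is called \emph{set-interpretable} in $t$, and each $X\in D$ represents an ordinal $|X|<o(D)$, its \emph{value}.

A structure is \emph{MSO-interpretable} in a graph $G$ if it is isomorphic to a definable set of vertices of $G$, equipped with definable relations.
The level $\Graph_0$ of the \emph{Caucal hierarchy} consists of the finite edge-coloured graphs.
The level $\Graph_{n+1}$ consists of the graphs that are MSO-interpretable in the unfolding, from some vertex, of a graph in $\Graph_n$.
We need two facts about these classes.

\begin{theorem}\label{thm-caucal}
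Let $n\geq 1$.
\begin{enumerate}
\item {\rm(\cite{Cau,CW})} The class $\Graph_n$ is closed under MSO interpretations. Each of its members has a decidable MSO theory, and is MSO-interpretable in a deterministic tree belonging to $\Graph_n$.
\item {\rm(\cite{BC})} An ordinal is MSO-interpretable in a member of $\Graph_n$ if and only if it is below $\tower{(n+1)}$.
\end{enumerate}
\end{theorem}

For a graph $G$, let $\Pow(G)$ be the two-sorted structure consisting of $G$, the sets of its vertices, and the membership relation.
The structure $\Pfin(G)$ is defined in the same way with finite sets.
First-order interpretations in these structures may use tuples and definable quotients.
Suppose $G$ is MSO-interpretable in a tree $t$.
Since finiteness is definable in $t$, every first-order interpretation of a linear ordering in $\Pow(G)$ or $\Pfin(G)$ translates into a set interpretation in $t$.

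\subsection*{Types}

The \emph{cone} of a node $v$ is $T_v=\{w\in T:v\sqsubseteq w\}$.
For $u\sqsubset v$, the set $T_{u,v}=T_u\setminus T_v$ is a \emph{segment}.
Cones and segments are called \emph{pieces}.
We view a piece as an induced substructure of $t$ in which the root is marked.
In $T_{u,v}$ we also mark the parent of $v$, by a predicate indicating the last letter of $v$.

Fix a formula $\varphi(X,Y)$ of quantifier rank $r$.
For a piece $R$, the \emph{type} $\tau_R(X,Y)$ is the set of MSO sentences of quantifier rank at most $r$ that hold in $R$ expanded by $X$ and $Y$.
It depends only on the restrictions of $X$ and $Y$ to $R$, and we use the same notation for members of $\Gamma^R$.
Let $M$ and $C$ be the sets of all possible types of segments and of cones, respectively. Both are finite.
The next lemma is a standard instance of the composition method~\cite{She,Tho}: winning strategies in the Ehrenfeucht--Fra\"iss\'e games on the pieces combine into one on their union.

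\begin{lemma}\label{lem-composition}
There are an associative product on $M$ and maps $M\times C\to C$ and $M^\omega\to C$ with the following properties, for every pair of valuations.
\begin{enumerate}
\item If $u\sqsubset v$, then the type of $T_u$ is the image of the types of $T_{u,v}$ and $T_v$. If also $v\sqsubset w$, then the type of $T_{u,w}$ is the product of the types of $T_{u,v}$ and $T_{v,w}$.
\item If $u_0\sqsubset u_1\sqsubset\cdots$, then the type of $T_{u_0}$ is the image of the sequence of the types of $T_{u_0,u_1},T_{u_1,u_2},\ldots$.
\end{enumerate}
\end{lemma}

Applying the first item to one piece at a time gives the form that we use most often.

\begin{lemma}\label{lem-replace}
Let $R_1,\ldots,R_k$ be pairwise disjoint pieces.
Suppose the pairs $(X,Y)$ and $(X',Y')$ coincide outside these pieces and have the same type on each of them.
Then $\varphi(X,Y)\Leftrightarrow\varphi(X',Y')$ and $\varphi(Y,X)\Leftrightarrow\varphi(Y',X')$.
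\end{lemma}

\section{Set interpretations of ordinals}

Throughout this section, $t$ is a tree and $\varphi$ defines a total preorder $\preceq$ on a set $D$ of valuations.
We do not assume that $D$ is well-founded until Section~\ref{sec-branch}.

\subsection{Operations on slices}

For $R\subseteq T$, an \emph{$R$-slice} is a set of the form
\[\{Y\in D: Y\text{ agrees with }X\text{ outside }R\},\]
where $X$ is any valuation.
In particular, $D$ is the only $T$-slice.
For $E\subseteq D$ and $Y\in D$ we put $E^{\prec Y}=\{X\in E:X\prec Y\}$.

Let $R_1,\ldots,R_k$ be pairwise disjoint pieces.
A \emph{box} over these pieces is a nonempty subset of $D$ of the form
\[K=\{X[a_1]\cdots[a_k]:a_1\in A_1,\ldots,a_k\in A_k\},\]
where $A_i\subseteq\Gamma^{R_i}$ and $\tau_{R_i}(a,a)$ is the same for all $a\in A_i$.
Fixing every $a_j$ with $j\neq i$ gives an \emph{$i$th fibre} of $K$.
Such a fibre is contained in an $R_i$-slice.

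\begin{lemma}\label{lem-split}
Let $R$ be the disjoint union of a finite set $F$ and pieces $R_1,\ldots,R_k$.
Let $E$ be an $R$-slice and $Y\in D$.
Classify the members $X$ of $E$ by their restriction to $F$ and by the types $\tau_{R_i}(X,X)$ and $\tau_{R_i}(X,Y)$, $i\in[k]$.
Then there are finitely many classes, and $E^{\prec Y}$ is a union of classes.
The class of $X$ is the box given by
\[A_i=\{a\in\Gamma^{R_i}:\tau_{R_i}(a,a)=\tau_{R_i}(X,X),\ \tau_{R_i}(a,Y)=\tau_{R_i}(X,Y)\}.\]
\end{lemma}
\begin{proof}
The sets $\Gamma^F$, $M$ and $C$ are finite, so there are finitely many classes.
Each member of the class of $X$ has the form $X'=X[a_1]\cdots[a_k]$ with $a_i\in A_i$.
Conversely, take any such $X'$.
Lemma~\ref{lem-replace}, applied to $(X,X)$ and $(X',X')$, gives $X'\in D$, so $X'$ is in the class of $X$.
Applied to $(X,Y)$ and $(X',Y)$, it shows that $X\prec Y$ if and only if $X'\prec Y$.
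\end{proof}

\begin{lemma}\label{lem-box}
Let $K$ be a box, and for each $i\in[k]$ let $K_i$ be an $i$th fibre of $K$.
If every $K_i$ is well-founded, then so is $K$, and
\[o(K_i)\leq o(K)\leq o(K_1)\otimes\cdots\otimes o(K_k).\]
\end{lemma}
\begin{proof}
Let $a,a'\in A_i$.
By Lemma~\ref{lem-replace}, the truth of $Z[a]\preceq Z[a']$ does not depend on the choice of $Z\in K$.
So all the $i$th fibres induce the same total preorder $\leq_i$ on $A_i$.
Changing one coordinate at a time and using transitivity, we see that
\[X[a_1]\cdots[a_k]\preceq X[a_1']\cdots[a_k']\quad\text{whenever }a_i\leq_i a_i'\text{ for all }i\in[k].\]
Every infinite sequence in a finite product of well-orderings has two terms of which the earlier is componentwise at most the later.
Hence $K$ is well-founded.
The upper bound follows from Theorem~\ref{thm-natural}, and the lower bound from $K_i\subseteq K$.
\end{proof}

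The two lemmas and Theorem~\ref{thm-natural} immediately give the following.

\begin{corollary}\label{cor-finite}
Suppose $D$ is well-founded and $\theta$ is closed.
Let $R$ be the disjoint union of a finite set and pieces $R_1,\ldots,R_k$.
If all the $R_i$-slices, $i\in[k]$, have order type below $\theta$, then so do all the $R$-slices.
\end{corollary}

\subsection{Exchanging tails and recognizing well-orderings}\label{sec-tails}

A \emph{cutting} is an infinite chain $u_0\sqsubset u_1\sqsubset\cdots$ of nodes.
Its \emph{blocks} are the segments $B_l=T_{u_l,u_{l+1}}$, $l\geq 0$, which partition $T_{u_0}$.
Given a cutting, two valuations $X,Y$ and a set $H$ of positive integers, let $Z_H$ be the valuation which equals $Y$ on the blocks $B_l$ with $l\in H$, and $X$ elsewhere.
Write $H\ll H'$ if $H\subseteq H'$ and the difference $H'\setminus H$ is infinite and contains no two consecutive integers.

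The cutting, together with $X$ and $Y$, is a \emph{shuffle witness} if every $Z_H$ belongs to $D$, and either $Z_H\prec Z_{H'}$ for all $H\ll H'$, or $Z_{H'}\prec Z_H$ for all $H\ll H'$.
Among the sets of odd numbers there are infinite $\ll$-ascending as well as infinite $\ll$-descending sequences.
Therefore \emph{a well-founded $D$ has no shuffle witness}.

Without a shuffle witness, only boundedly many different tails are needed along a branch.

\begin{lemma}\label{lem-tails}
Suppose there is no shuffle witness.
Let $X_1,\ldots,X_N\in D$, and let $v$ be a node on an infinite branch $\pi$.
Then there are a node $u\sqsupset v$ on $\pi$ and a set $I\subseteq[N]$ with $|I|\geq N/|M|$ such that for all $i,j\in I$, the valuation $X_i[X_j|_{T_u}]$ belongs to $D$ and is equivalent to $X_i$.
\end{lemma}
\begin{proof}
By Ramsey's theorem there is a cutting $u_0\sqsubset u_1\sqsubset\cdots$ on $\pi$, with $v\sqsubseteq u_0$, such that for all $i,j\in[N]$ the type of $(X_i,X_j)$ on $T_{u_l,u_m}$ is the same element $e_{ij}\in M$ for all $l<m$.
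By Lemma~\ref{lem-composition}, each $e_{ij}$ is idempotent.
Choose a set $I$ of at least $N/|M|$ indices $i$ for which $e_{ii}$ has a common value $e$, and put $u=u_1$.

Fix $i,j\in I$, let $f=e_{ij}$, and form the valuations $Z_H$ from $X=X_i$ and $Y=X_j$.
The pair $(Z_H,Z_H)$ has type $e$ on every block, and equals $(X_i,X_i)$ outside $T_{u_0}$.
So $Z_H\in D$ by Lemmas~\ref{lem-composition} and~\ref{lem-replace}.

Now let $H\ll H'$.
The pair $(Z_H,Z_{H'})$ has type $f$ on the blocks indexed by $H'\setminus H$, and type $e$ on the other blocks, including $B_0$.
Group the blocks by ending a group after each index in $H'\setminus H$.
Each group consists of one or more blocks of type $e$ followed by one block of type $f$, so its type is $ef$.
By Lemma~\ref{lem-composition}, the type of $(Z_H,Z_{H'})$ on $T_{u_0}$ is the image of the sequence $ef,ef,\ldots$.
Outside $T_{u_0}$ the pair equals $(X_i,X_i)$.
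Thus the outcome of comparing $Z_H$ with $Z_{H'}$ is the same for all $H\ll H'$.
As there is no shuffle witness, this outcome is $Z_H\sim Z_{H'}$.

Finally, $\emptyset\ll\{1,3,5,\ldots\}\ll\{1,2,3,\ldots\}$, and hence
\[X_i=Z_\emptyset\sim Z_{\{1,3,5,\ldots\}}\sim Z_{\{1,2,3,\ldots\}}=X_i[X_j|_{T_u}].\]
\end{proof}

There is a second simple kind of descending sequence.
Given a cutting and three valuations $P,Q,Z$, let $Y_l$ equal $P$ outside $T_{u_l}$, equal $Q$ on $B_l$, and equal $Z$ on $T_{u_{l+1}}$.
These data form a \emph{comb witness} if $Y_l\in D$ and $Y_{l+1}\prec Y_l$ for every $l\geq 0$.

\begin{proposition}\label{prop-witness}
The set $D$ is well-founded if and only if there is neither a shuffle witness nor a comb witness.
\end{proposition}
\begin{proof}
Either kind of witness yields a descending sequence.
For the converse, call a subset of $D$ \emph{bad} if it is not well-founded.
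Assume that $D$ is bad and that there is no shuffle witness. We construct a comb witness.

We first choose nodes $v_m$, $T_{v_m}$-slices $E_m$ and valuations $X_m\in E_m$ such that $E_m^{\prec X_m}$ is bad.
Let $v_0$ be the root, $E_0=D$, and $X_0$ the first term of a descending sequence.
For the step, write $T_{v_m}$ as the union of $\{v_m\}$ and the cones of the children of $v_m$.
By Lemma~\ref{lem-split}, $E_m^{\prec X_m}$ is a finite union of boxes over these cones.
One of the boxes is bad, so by Lemma~\ref{lem-box} it has a bad fibre.
This fibre lies in a $T_{v_{m+1}}$-slice $E_{m+1}\subseteq E_m$, for some child $v_{m+1}$ of $v_m$.
Let $X_{m+1}$ be the first term of a descending sequence in the fibre.
Then $X_{m+1}\prec X_m$, and $E_{m+1}^{\prec X_{m+1}}$ is bad.

The nodes $v_m$ form a branch $\pi$.
Since the slices are nested, there is a valuation $P$ which agrees with each $X_m$ outside $T_{v_m}$.

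Call a pair $i<j$ \emph{good} if there is a node $u\sqsupset v_j$ on $\pi$ such that $X_j[X_i|_{T_u}]$ belongs to $D$ and is equivalent to $X_j$.
By Lemma~\ref{lem-tails}, any $|M|+1$ indices contain a good pair.
By Ramsey's theorem there is an infinite set of indices in which all pairs are good.
Let $i$ be its least element and put $Z=X_i$.
For infinitely many $j$ we then have a valuation $X_j'\sim X_j$ which agrees with $P$ outside $T_{v_j}$, and with $Z$ on the cone of some node $w_j\sqsupset v_j$ of $\pi$.

Choose $j_0<j_1<\cdots$ among these indices so that $w_{j_l}\sqsubseteq v_{j_{l+1}}$.
Take the cutting $u_l=v_{j_l}$, and let $Q$ agree with $X'_{j_l}$ on $B_l$.
Then $Y_l=X'_{j_l}$ for every $l$, so we have a comb witness.
\end{proof}

\begin{theorem}\label{thm-expressible}
From an MSO formula $\varphi(X,Y)$ one can compute an MSO sentence which holds in a tree of the given signature if and only if $\varphi$ is a set interpretation of an ordinal in that tree.
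\end{theorem}
\begin{proof}
Being a total preorder is directly expressible.
A cutting is a set of nodes which is linearly ordered by $\sqsubseteq$, is nonempty and has no greatest element.
An index $l$ can be coded by $u_l$, and a set $H$ by $\{u_l:l\in H\}$.
With this coding, the blocks, the relation $\ll$ and the valuations $Z_H$ and $Y_l$ are definable from the cutting and the given valuations.
So the existence of either kind of witness is expressible, and Proposition~\ref{prop-witness} applies.
\end{proof}

\subsection{The order type along a branch}\label{sec-branch}

From now on $D$ is well-founded, so Lemma~\ref{lem-tails} is available.
Corollary~\ref{cor-finite} bounds the effect of combining finitely many pieces.
The next theorem deals with infinitely many pieces arranged along one branch.

\begin{theorem}\label{thm-branch}
Let $\theta$ be closed, and let $v$ be a node on an infinite branch $\pi$.
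Suppose that for every node $u\sqsupset v$ on $\pi$, all the $T_{v,u}$-slices have order type below $\theta$.
Then all the $T_v$-slices have order type below $\theta^\omega$.
\end{theorem}
\begin{proof}
Write $\theta=\omega^\delta$, where $\delta$ is a power of $\omega$, and let $N=|M|^2|C|^2+1$.
We show that every $T_v$-slice $E$ satisfies $o(E)\leq\theta^N$.
Suppose not. Then there are $X_1,\ldots,X_N\in E$ with
\[o(E^{\prec X_i})=\theta^i,\qquad\text{and hence}\qquad\deg(o(E^{\prec X_i}))=\delta\cdot i.\]
Lemma~\ref{lem-tails} provides a node $u\sqsupset v$ on $\pi$ and a set $I\subseteq[N]$ with $|I|>|M||C|^2$.
After replacing each $X_i$, $i\in I$, by an equivalent member of $E$, we may assume that these valuations have a common restriction $z$ to $T_u$.
Put $R=T_{v,u}$.

Fix $i\in I$, and apply Lemma~\ref{lem-split} to the pieces $R$ and $T_u$, with $Y=X_i$.
It writes $E^{\prec X_i}$ as a finite union of boxes.
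By Theorem~\ref{thm-natural}, one of them, say $K$, has degree $\delta\cdot i$.
Choose $X\in K$.
Let $K_1$ and $K_2$ be the fibres through $X$ which vary on $R$ and on $T_u$, respectively, and let $\eta_1$ and $\eta_2$ be the degrees of their order types.
By Lemma~\ref{lem-box},
\[\eta_2\leq\delta\cdot i\leq\eta_1\oplus\eta_2.\]
As $K_1$ lies in an $R$-slice, we have $\eta_1<\delta$.
If $\eta_2<\delta\cdot i$, then $\eta_2=\delta\cdot j+\eta$ for some $j<i$ and $\eta<\delta$.
Since $\delta$ is a power of $\omega$, this would give
\[\eta_1\oplus\eta_2=\delta\cdot j+(\eta_1\oplus\eta)<\delta\cdot(j+1)\leq\delta\cdot i,\]
which is impossible. Therefore $\eta_2=\delta\cdot i$.

Now consider the three types
\[p=\tau_R(X,X),\qquad q=\tau_{T_u}(X,X),\qquad c=\tau_{T_u}(X,z).\]
By Lemma~\ref{lem-split}, $K_2=\{X[b]:b\in B\}$, where
\[B=\{b\in\Gamma^{T_u}:\tau_{T_u}(b,b)=q,\ \tau_{T_u}(b,z)=c\}.\]
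Since $z$ is the same for all $i\in I$, the set $B$ depends only on $q$ and $c$.
All members of $E$ agree outside $T_v$.
So by Lemma~\ref{lem-replace}, the truth of $X[b]\preceq X[b']$ depends only on $b$, $b'$ and $p$.
Thus the triple $(p,q,c)$ determines $o(K_2)$, and hence it determines $i$.
There are only $|M||C|^2$ triples, which contradicts the size of $I$.
\end{proof}

\subsection{The order type of the whole interpretation}

It remains to find the branches to which Theorem~\ref{thm-branch} should be applied, and to bound how deeply they are nested.

For a node $v$, let $\Lambda(v)$ be the set of nonzero limit ordinals $\lambda$ such that, for some $T_v$-slice $E$, the set $\{|X|:X\in E\}\cap\lambda$ is cofinal in $\lambda$.
If $\Lambda(v)$ is empty, then every $T_v$-slice has finite order type.
Indeed, otherwise the supremum of the first $\omega$ values of some slice would belong to $\Lambda(v)$.

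\begin{lemma}\label{lem-limits}
If $v$ and $w$ are incomparable nodes, then $\Lambda(v)\cap\Lambda(w)=\emptyset$.
\end{lemma}
\begin{proof}
Suppose $\lambda$ lies in both sets, as witnessed by a $T_v$-slice $E$ and a $T_w$-slice $F$.
Fix $X\in E$ and $Y\in F$.
Colour each $X'\in E$ by $\tau_{T_v}(X',Y)$, and each $Y'\in F$ by $\tau_{T_w}(X,Y')$.
The pair $(X',Y')$ equals $(X',Y)$ on $T_v$, equals $(X,Y')$ on $T_w$, and equals $(X,Y)$ elsewhere.
By Lemma~\ref{lem-replace}, the outcome of comparing $X'$ with $Y'$ depends only on their colours.

There are finitely many colours, so both $E$ and $F$ have a colour class whose values below $\lambda$ are cofinal in $\lambda$.
These two classes contain a pair with $X'\prec Y'$ and also a pair with $Y'\prec X'$, a contradiction.
\end{proof}

Let $U=\{v\in T:\Lambda(v)\neq\emptyset\}$, and put $\mu(v)=\min\Lambda(v)$ for $v\in U$.
For $v,w\in U$ define
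\[v\lhd w\quad\Longleftrightarrow\quad\mu(v)<\mu(w),\ \text{ or }\ \mu(v)=\mu(w)\text{ and }v\sqsubset w.\]

\begin{lemma}\label{lem-nodes}
The relation $\lhd$ is a well-ordering of $U$.
If $D$ has a greatest element, then $U$ and $\lhd$ are definable.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-limits}, the nodes with a given value of $\mu$ form a $\sqsubseteq$-chain, and such a chain is well-ordered by $\sqsubset$.
This proves the first claim.

If $D$ has a greatest element, then every member of every $\Lambda(v)$ is the value of some $Z\in D$.
For $Z\in D$, the condition $|Z|\in\Lambda(v)$ holds if and only if $Z$ is not least in $D$ and
\[\exists X\ \forall Z'\prec Z\ \exists Y\ \bigl(Z'\prec Y\prec Z\ \text{ and }\ Y\text{ agrees with }X\text{ outside }T_v\bigr).\]
This is an MSO condition on $Z$ and $v$.
Using it we can express $v\in U$ and $\mu(v)\leq\mu(w)$, and hence $v\lhd w$.
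\end{proof}

Assume for the next two statements that $D$ has a greatest element.
For each node $v$, let $\gamma_v$ be the order type of $(U\cap T_v,\lhd)$, and let $\rho(v)=\deg(\gamma_v)$.
Clearly $\rho(w)\leq\rho(v)$ whenever $v\sqsubseteq w$.

\begin{lemma}\label{lem-spines}
Let $\rho(v)=\beta\geq 1$ and $V=\{w\in T_v:\rho(w)=\beta\}$.
There is an integer $m\geq|v|$ such that for every $w\in V$ of length $m$, the set $V\cap T_w$ is a single infinite path starting at $w$.
\end{lemma}
\begin{proof}
The parent of a node in $V\setminus\{v\}$ is again in $V$.
Also, every $w\in V$ has a child in $V$.
Indeed, $U\cap T_w$ is covered by $\{w\}$ and the cones of the children of $w$, and the degree of a finite union is attained by one of its members.
So the number of nodes of $V$ of length $m$ is nondecreasing for $m\geq|v|$.
It suffices to show that this number is bounded, for once it is constant, each node of $V$ has exactly one child in $V$.

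Let $w_1,\ldots,w_k\in V$ be pairwise incomparable.
Choose sets $A_i\subseteq U\cap T_{w_i}$ of order type $\omega^\beta$ under $\lhd$.
Let $\lambda_i$ be the supremum of the positions of the members of $A_i$ in $(U,\lhd)$. It is a nonzero limit ordinal.

By Lemma~\ref{lem-nodes}, representing each node of $U$ by its singleton gives a set interpretation of $(U,\lhd)$.
In that interpretation the singletons of the nodes in $A_i$ lie in one $T_{w_i}$-slice, since they are all empty outside $T_{w_i}$.
Lemma~\ref{lem-limits} holds for every set interpretation of an ordinal.
Applied to this one, it shows that the $\lambda_i$ are pairwise distinct, say $\lambda_1<\cdots<\lambda_k$.

For $i>1$, the members of $A_i$ at positions at least $\lambda_{i-1}$ form a nonempty final segment of $A_i$, which still has order type $\omega^\beta$.
The set $A_1$ and these final segments follow one another in $(U,\lhd)$.
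Hence $\gamma_v\geq\omega^\beta\cdot k$.
As $\deg(\gamma_v)=\beta$, this bounds $k$.
\end{proof}

\begin{proposition}\label{prop-bound}
For every node $v$, all the $T_v$-slices have order type below $2^{\omega^{\rho(v)+1}}$.
\end{proposition}
\begin{proof}
We use induction on $\beta=\rho(v)$.

If $\beta=0$, then $U\cap T_v$ is finite.
So $T_v$ is the disjoint union of a finite set and finitely many cones whose roots are not in $U$.
The slices of these cones have finite order type.
By Corollary~\ref{cor-finite}, the $T_v$-slices have order type below $\omega=2^\omega$.

Let $\beta\geq 1$, and put $\theta=2^{\omega^\beta}$.
This ordinal is closed, and $\theta^\omega=2^{\omega^{\beta+1}}$.
Take $V$ and $m$ from Lemma~\ref{lem-spines}.
If $w\in T_v\setminus V$, then $\rho(w)+1\leq\beta$, so by induction the $T_w$-slices have order type below $\theta$.

Now let $w\in V$ have length $m$, and let $u\sqsupset w$ lie on the path $V\cap T_w$.
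The segment $T_{w,u}$ is the disjoint union of finitely many nodes of this path and finitely many cones whose roots are in $T_v\setminus V$.
By Corollary~\ref{cor-finite}, the $T_{w,u}$-slices have order type below $\theta$.
Theorem~\ref{thm-branch} then shows that the $T_w$-slices have order type below $\theta^\omega$.

Thus for every node $w\in T_v$ of length $m$, whether in $V$ or not, the $T_w$-slices have order type below $\theta^\omega$.
These finitely many cones cover all but finitely many nodes of $T_v$.
Corollary~\ref{cor-finite}, applied with the closed ordinal $\theta^\omega$, completes the induction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm-main}
For every tree $t$ and every ordinal $\alpha$, the following are equivalent.
\begin{enumerate}
\item $\alpha$ is set-interpretable in $t$.
\item $\alpha$ has a set interpretation in $t$ in which each element is represented by exactly one tuple, consisting of finite sets.
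\item $\alpha<2^{\gamma\cdot\omega}$, where $\gamma$ is the order type of some definable well-ordering of a nonempty set of nodes of $t$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (2) implies (1).

Assume (1).
Using one more set variable, add a greatest element to the interpretation, so that $o(D)=\alpha+1$.
Let $\gamma$ be the order type of $(U,\lhd)$, which is definable by Lemma~\ref{lem-nodes}.
Proposition~\ref{prop-bound}, applied to the root, gives
\[\alpha<2^{\omega^{\deg(\gamma)+1}}.\]
If $\gamma>0$, then $\omega^{\deg(\gamma)+1}=\gamma\cdot\omega$, and (3) holds.
If $\gamma=0$, then $\alpha$ is finite, and (3) holds for the well-ordering consisting of the root alone.

Assume (3), and let $W$ be the well-ordered set of nodes.
Choose $k\geq 1$ with $\alpha<2^{\gamma\cdot k}$.
A $k$-tuple of finite subsets of $W$ codes a finite subset of the ordered sum of $k$ copies of $W$.
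Comparing such tuples at the greatest element of the symmetric difference is definable, and gives the order type $2^{\gamma\cdot k}$.
The tuple representing $\alpha$ involves finitely many nodes, so it is definable.
Restricting the interpretation to the smaller tuples proves (2).
\end{proof}

Set parameters can be added to the labelling of $t$.
So Theorem~\ref{thm-main} also shows that no uncountable ordinal is set-interpretable in a tree, even with parameters.
For the Caucal hierarchy we obtain the following.

\begin{corollary}\label{cor-main}
For every $n\geq 1$ and every ordinal $\alpha$, the following are equivalent.
\begin{enumerate}
\item $\alpha$ is first-order interpretable in $\Pfin(G)$ for some $G\in\Graph_n$.
\item $\alpha$ is first-order interpretable in $\Pow(G)$ for some $G\in\Graph_n$.
\item $\alpha<\tower{(n+2)}$.
\end{enumerate}
In particular, the ordinals obtained from the whole hierarchy are exactly those below $\varepsilon_0$.
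Moreover, for each graph $G$ of the hierarchy it is decidable whether a given first-order interpretation of a linear ordering in $\Pfin(G)$ or $\Pow(G)$ defines a well-ordering.
\end{corollary}
\begin{proof}
Assume (1) or (2).
By Theorem~\ref{thm-caucal}, $G$ is MSO-interpretable in a tree $t\in\Graph_n$, so $\alpha$ is set-interpretable in $t$.
Theorem~\ref{thm-main} gives $\alpha<2^{\gamma\cdot\omega}$ for an ordinal $\gamma$ which is MSO-interpretable in $t$.
By Theorem~\ref{thm-caucal} we have $\gamma<\tower{(n+1)}$, that is, $\deg(\gamma)<\tower{n}$.
Since $\tower{n}$ is a limit ordinal, also $\gamma\cdot\omega<\tower{(n+1)}$. Hence
\[\alpha<\omega^{\gamma\cdot\omega}<\tower{(n+2)}.\]

Assume (3).
Choose $\beta<\tower{(n+1)}$ with $\alpha<\omega^\beta$, and put $\gamma=\omega\cdot\beta$.
Then $\gamma<\tower{(n+1)}$ and $2^\gamma=\omega^\beta>\alpha$.
By Theorem~\ref{thm-caucal}, some tree $t\in\Graph_n$ has a definable well-ordered set $W$ of nodes of order type $\gamma$.
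Let $F\subseteq W$ be the finite set representing $\alpha$ in $2^\gamma$.
Let $G$ be the graph of the ordering of $W$, with a loop of a second colour at each member of $F$.
Since $F$ is definable in $t$, we have $G\in\Graph_n$.
The finite subsets of $W$ preceding $F$ give a first-order interpretation of $\alpha$ in $\Pfin(G)$.
They also give one in $\Pow(G)$, because a subset of a well-ordering is finite if and only if each of its nonempty subsets has a greatest element.
So (1) and (2) hold.

For the last claim, fix a tree $t$ of the hierarchy in which $G$ is MSO-interpretable.
Translate the given interpretation into a formula over $t$, and evaluate the sentence of Theorem~\ref{thm-expressible} in the decidable MSO theory of $t$.
\end{proof}

\section{Conclusion}

In any deterministic tree, the ordinals that can be represented by sets are determined by those that can be represented by nodes, and the two classes differ by one exponential.
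In the Caucal hierarchy this amounts to a shift by one level.
The ordinal $\tower{(n+2)}$ separates the set interpretations of level $n+1$ from those of level $n$, even when infinite sets and quotients are allowed, and $\varepsilon_0$ occurs at no level.

Our proof recognizes well-orderings and bounds their order types, but it does not compute their Cantor normal forms.
It would be interesting to know whether that computation can also be reduced to well-orderings of nodes.
Another natural question is whether a similar transfer holds for the Hausdorff ranks of scattered orderings, where the minimum defining $\mu$ need not exist.

\end{document}
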